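\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
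\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Unip}{Unip}
\DeclareMathOperator{\SL}{SL}

\title{Constant Swap Coboundary Expansion of KMS Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swap coboundary expansion measures how well the triangle test recognizes coboundaries on the $r$-dimensional faces of a simplicial complex. Dikstein, Oppenheim and Valentiner-Branth recently proved a lower bound of $\Omega(r^{-34})$ for congruence Kac--Moody--Steinberg (KMS) complexes. They asked whether the true value is bounded below by a constant, and whether it even tends to $1$.

We answer both questions. The expansion is at least $2/9-\eta$ for every $r$, once the dimension is $\Omega_\eta(r^2\log^2 r)$ and the field has odd order larger than an absolute constant. In large characteristic the bound improves to $1/4-\eta$. The constant $1/4$ is optimal, and in particular the expansion does not tend to $1$.

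Our proof solves the problem inside each top-dimensional face, uses concentration of measure to show that almost all of these local solutions fit together, and then glues them.
\end{abstract}

\section{Introduction}

Many applications of high-dimensional expanders rest on a procedure that turns approximately consistent local data into one global object. For agreement tests with small acceptance probability, the property that makes this possible is \emph{swap coboundary expansion}, identified independently in \cite{BM24,DD24a}. It is one of the ingredients of the quasi-linear PCPs of \cite{BMVY25}.

This property has a parameter $r$, the dimension of the faces that carry the data. For bounded-degree complexes, all lower bounds known to us decay with $r$. The first were of the form $\exp(-O(\sqrt r))$ \cite{DDL24,BLM24}. The best is the bound $\Omega(r^{-34})$ of Dikstein, Oppenheim and Valentiner-Branth \cite{DOV26} for KMS complexes. In this work we show that for these complexes there is no decay at all, and we find the optimal constant.

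\subsection{Definitions and our results}

Let $Y$ be a simplicial complex with a probability distribution on its triangles, and hence on its edges and vertices. Let $\Lambda$ be a group. A \emph{cochain} assigns an element $f(uv)\in\Lambda$ to each directed edge, with $f(vu)=f(uv)^{-1}$. We put
\[
\|\delta f\|=\Pr_{uvw}\bigl[f(vw)f(uv)\ne f(uw)\bigr],\qquad
\dist(f)=\min_{g:Y(0)\to\Lambda}\ \Pr_{uv}\bigl[g(v)\neq f(uv)g(u)\bigr].
\]
The first quantity is the rejection probability of the triangle test. The second is the distance from $f$ to the coboundaries. The \emph{coboundary expansion} $h^1(Y,\Lambda)$ is the largest $\beta$ such that $\|\delta f\|\ge\beta\dist(f)$ for all $f$. With this convention, $h^1(Y,\Lambda)>0$ includes the vanishing of $H^1(Y,\Lambda)$.

\begin{definition}
The \emph{faces complex} $F^rX$ of a complex $X$ has the $r$-dimensional faces of $X$ as vertices. Its faces are the collections of pairwise disjoint $r$-faces whose union belongs to $X$. The \emph{$r$-swap coboundary expansion} of $X$ over $\Lambda$ is $h^1(F^rX,\Lambda)$.
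\end{definition}

KMS complexes are recalled in Section~\ref{sec:kms}. For fixed $d$ and $q$ they form an infinite family in which each vertex lies in $q^{\binom{d+1}2}$ top-dimensional faces.

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $q_0$, and for every $\eta>0$ there is a constant $C$, such that the following holds. Let $r\ge0$ and $d\ge C(r+1)^2\log^2(r+2)$. Let $q\ge q_0$ be a power of an odd prime $p$, and let $X$ be a congruence KMS complex of type $A_d$ over $\F_q$. Let $\Lambda$ be any group with no element of order $p$. Then:
\begin{enumerate}
\item $h^1(F^rX,\Lambda)\ge \frac29-\eta$.
\item If $p\ge C$, then $h^1(F^rX,\Lambda)\ge\frac14-\eta$.
\end{enumerate}
\end{theorem}

The theorem applies in particular to $\Lambda=\Sym_m$ for all $m<p$. For comparison, \cite[Theorems 1.2 and 3.1]{DOV26} give expansion $\Omega(r^{-34})$, in dimension $d\ge r^{55}$, over fields of size at least polynomial in $r$. Thus we improve the expansion, the dimension and the field size simultaneously.

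Our second theorem gives a matching upper bound.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $\eta>0$ there is a constant $C$ such that the following holds. Let $d\ge C(r+1)^2$, let $q\ge16$ be a power of an odd prime $p$, and let $X$ be a congruence KMS complex of type $A_d$ over $\F_q$. Suppose that $\Lambda$ has an element of order $m\in\{2,3,\dots,\infty\}$. Then there is a $\Lambda$-valued cochain $f$ on $F^rX$ with
\[
\|\delta f\|\le\frac14\Bigl(1-\frac1{p^2}\Bigr),\qquad \dist(f)\ge1-\frac{\lceil p/m\rceil}{p}-\eta ,
\]
where $\lceil p/\infty\rceil=1$.
\end{theorem}

\begin{corollary}
Let $\Lambda=\Z$ or $\Lambda=\Sym_{p-1}$. Then $h^1(F^rX,\Lambda)\to\frac14$, uniformly in $r$, as $p$ and $d/((r+1)^2\log^2(r+2))$ tend to infinity. Moreover, for every nontrivial group $\Lambda$ and every odd $q\ge16$, we have $h^1(F^rX,\Lambda)\le\frac23+o(1)$ as $d/(r+1)^2\to\infty$.
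\end{corollary}

\begin{proof}
For the first assertion, combine the two theorems, taking $m=\infty$ or $m=p-1$. For the second, $\lceil p/m\rceil\le(p+1)/2$, so the ratio in Theorem~\ref{thm:upper} is at most $(p+1)/(2p)+o(1)$.
\end{proof}

\subsection{Proof overview}

Previous proofs lose a function of $r$ because they contract loops in the faces complex, and they pay for every triangle used. We also contract loops, at a cost polynomial in $d$. However, we pay this cost only on an event whose probability is an arbitrarily large negative power of $d$.

\paragraph{Solving inside a chamber.}
Call a top-dimensional face a \emph{chamber}, and let $\eps=\|\delta f\|$. When $d\gg r^2$, two random $r$-faces of a chamber are almost always disjoint. Inside a chamber the faces complex is therefore nearly complete, and coning from a single face gives a labeling with error about $\eps$. Changing one vertex of the chamber changes the error of any labeling by $O(r/d)$. By concentration of measure, all but an $\exp(-\Omega(\sqrt d/r))$ fraction of the chambers behave in essentially the same way.

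\paragraph{Comparing nearby chambers.}
Two labelings with error below $1/4$ agree on more than half of the faces, after a unique global shift. Below $2/9$ this relation is transitive, so the local solution is essentially unique. Between $2/9$ and $1/4$ transitivity can fail. There we call two labelings \emph{twins} if they agree with the same labelings, and we prove that the number of twin classes is bounded up to shifts. For a suitable error threshold, the twin classes of nearby typical chambers are in canonical bijection.

\paragraph{Gluing.}
These bijections describe a covering space over almost all chambers. We show that this cover is trivial away from an exceptional set that is larger by a factor $d^{O(1)}$, which we can afford. This lets us choose one class in almost every chamber, consistently. Averaging then gives a global labeling with error $3\eps+o(1)$. A spectral argument for cochains close to a coboundary removes the additive term.

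\paragraph{Why $1/4$?}
A KMS complex has a connected cover with group $\Z/p$. Write the corresponding cocycle using the digits $-\frac{p-1}2,\dots,\frac{p-1}2$ and view it as an integer cochain. It is far from every coboundary. It fails the triangle test only when adding two digits produces a carry, and this has probability just below $1/4$.

\subsection{Related works}

The closest work is \cite{DOV26}. We do not use its main theorem, but its bound on the Dehn function of unitriangular groups (Theorem~\ref{thm:dov} below) is the algebraic input to our gluing lemma. Earlier, Dikstein and Dinur \cite{DD24c} proved a constant bound for the complete complex and a subexponential bound for spherical buildings. Subexponential bounds for other sparse complexes appear in \cite{DDL24,BLM24,OS25,HR26}. We also rely on the local-to-global method \cite{KKL16,EK16,DD24b}, on the link between Dehn functions and expansion \cite{KO21}, and on vanishing of cohomology \cite{KOW25,OV25}.

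Several of our steps adapt known ideas. Patching local solutions is the decomposition technique of \cite{GK22,DD24c}. Building a cover out of local lists of stable size follows the agreement theorems of \cite{BM24,DD24a}. Concentration on high-dimensional expanders was studied in \cite{DH24}; we instead deduce it from a Poincar\'e inequality, as in \cite{GM83,AS94}. That inequality is proved by the angle method of \cite{FNW92,EJ10}, and \cite{DOV26} obtain related dimension-free spectral bounds from work of Leake and Oveis Gharan. Expansion of small minimal cochains goes back to \cite{KKL16,KM21}. The sampling in Section~\ref{sec:twins} is in the style of \cite{GGR98}. Finally, $2/9$ is the familiar threshold in homomorphism testing \cite{BCLR08}, and the carry probability $\frac14(1-p^{-2})$ is studied in \cite{Alo13,DSS14}.

\subsection{Open questions}

The constant $1/4$ is optimal for the class of all admissible coefficient groups. We do not determine the limit for a fixed finite group. For $\Sym_2$ in large characteristic, our bounds leave the interval $[1/4,1/2]$. We also do not know the optimal constant in a fixed characteristic, or whether dimension $d=O(r)$ suffices.

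\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from three ingredients: spectral estimates (Section~\ref{sec:spectral}), the twin lemma (Section~\ref{sec:twins}) and the gluing lemma (Section~\ref{sec:glue}). Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Preliminaries}\label{sec:prelim}

Throughout,
\[
n=d+1,\qquad k=r+1,\qquad \zeta=k^2/n .
\]
The \emph{colors} are $[d]=\{0,\dots,d\}$, arranged in a cycle. Norms of functions are taken with respect to probability measures. We write $\be_b$, for $b\in\Lambda$, for the standard basis of $\ell^2(\Lambda)$, on which $\Lambda$ acts by $a\be_b=\be_{ab}$.

\subsection{KMS complexes}\label{sec:kms}

Given subgroups $H_i$ of a group $H$, the coset complex $\CC(H;(H_i))$ has the cosets $hH_i$ as vertices. Its faces are the sets of cosets with distinct indices and a common element. The link of $hH_i$ is isomorphic to $\CC(H_i;(H_i\cap H_j)_{j\ne i})$.

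Inside $\SL_n(\F_q[t])$, let $U_i=\{e_{i,i+1}(a):a\in\F_q\}$ for $1\le i\le d$, and let $U_0=\{e_{n,1}(at):a\in\F_q\}$. Here $e_{i,j}$ denotes an elementary matrix. Put
\[
U_J=\langle U_i:i\in J\rangle,\qquad H_i=U_{[d]\setminus\{i\}},\qquad \widetilde G=U_{[d]} .
\]
Fix an irreducible polynomial $\mathfrak f$ of degree at least $2$. Let $G=\SL_n(\F_q[t]/(\mathfrak f))$, and let $K$ be the kernel of the reduction map $\widetilde G\to G$. We keep the names $U_J$ and $H_i$ for the images in $G$. The \emph{congruence KMS complex} is $X=\CC(G;(H_i)_{i\in[d]})$.

\begin{fact}[{\cite{GV25,OV25}; see \cite[Section 2 and the proof of Lemma 3.9]{DOV26}}]\label{fact:kms}
Let $d\ge3$ and let $q\ge5$ be odd.
\begin{enumerate}
\item The map $\widetilde G\to G$ is onto, and it is injective on each $H_i$. In both groups, $U_J\cap U_{J'}=U_{J\cap J'}$. There is an isomorphism from $H_i$ to the upper unitriangular group $\Unip_n(\F_q)$ that takes $U_{i+a}$ to the root group in position $(a,a+1)$, for $1\le a\le d$.
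\item If $i\neq j$ are not adjacent in the cycle, then $U_i$ and $U_j$ commute. If they are adjacent, the bipartite graph $\CC(U_{\{i,j\}};U_i,U_j)$ has normalized second singular value at most $q^{-1/2}$.
\item $\widetilde G$ is the free product of the groups $U_{\{i,j\}}$ amalgamated along their intersections.
\item Every homomorphism from $K$ to a group with no element of order $p$ is trivial.
\end{enumerate}
\end{fact}

We identify chambers with elements $c\in G$. We write $c_i=cH_i$ for the vertex of color $i$, and $c_S=\{c_i:i\in S\}$. The chambers that contain $c_S$ form the coset $cU_{[d]\setminus S}$. The \emph{Hamming distance} $d_H(c,c')$ is the number of colors $i$ with $c_i\ne c'_i$. A \emph{step of color $i$} is a pair $(c,cu)$ with $u\in U_i$. In a random step, $c$ and $u$ are uniform and independent.

A random triangle of $F^rX$ is $(c_S,c_T,c_{T'})$, where $c$ is a uniform chamber and $S,T,T'$ are uniform pairwise disjoint $k$-sets of colors. This is the distribution used in \cite{DOV26}.

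\subsection{Previous results}

The first result we quote is the local-to-global theorem. We state it together with the assumption that cohomology vanishes.

\begin{theorem}[{\cite{DD24b}; see \cite[Theorem 3.11]{DOV26}}]\label{thm:l2g}
Let $Y$ be a finite pure complex of dimension at least $3$, and let $\Gamma$ be a group. Suppose that the graphs of $Y$ and of all its links of dimension at least $1$ have second eigenvalue at most $\lambda$. Suppose also that $h^1(Y_v,\Gamma)\ge\beta$ for every vertex $v$, and that $H^1(Y,\Gamma)$ is trivial. Then $h^1(Y,\Gamma)\ge(1-\lambda)\beta/24-e\lambda$.
\end{theorem}

Let $\cH$ be a collection of subgroups of a group. A \emph{letter} is a symbol $[u]$, where $u$ lies in a member of $\cH$. A \emph{relator} is a word $[u][v][uv]^{-1}$, where $u,v$ lie in a common member. The \emph{$\cH$-area} of a word is the least number of conjugates of relators and their inverses whose product is that word, in the free group on the letters.

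\begin{theorem}[{\cite{KO21,DD24c}; see \cite[Proposition 3.14, Theorem 3.19 and Appendix B]{DOV26}}]\label{thm:ko}
Let $\cH$ consist of $m\ge3$ subgroups of a finite group $H$. Suppose that every element of $H$ is a product of at most $D$ letters, and that every word of length $L$ representing $1$ has $\cH$-area at most $AL$. Then $h^1(\CC(H;\cH),\Gamma)\ge\beta$ for all groups $\Gamma$, where $\beta>0$ depends only on $m,D,A$.
\end{theorem}

For $D\subseteq[1,N-1]$, let $U_D\le\Unip_N(\F_q)$ be generated by the root groups in positions $(a,a+1)$, $a\in D$. We call these subgroups \emph{standard}. For $N\ge5$ and $N_0=\lfloor N/5\rfloor$, put
\[
C_1=[1,N_0],\quad C_2=[2N_0,N-2N_0],\quad C_3=[N-N_0,N-1],\qquad P_j=U_{[1,N-1]\setminus C_j}.
\]
Each $C_j$ has at least $N_0$ elements.

\begin{theorem}[{\cite[Theorem 5.5 and Proposition 5.14]{DOV26}}]\label{thm:dov}
Every element of $\Unip_N(\F_q)$ is a product of six elements of $P_1\cup P_3$. Every word of length $L$ in $P_1\cup P_3$ that represents $1$ has $\{P_1,P_2,P_3\}$-area $O(L)$, with an absolute implied constant.
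\end{theorem}

In \cite{DOV26} the area bound is stated for a presentation by elementary $5\times5$ block matrices. The form above follows directly. Each relation of that presentation has bounded length and lies in one of the $P_j$, and each element of $P_1$ or $P_3$ is a product of ten block generators from the same subgroup.

\section{Proof of the Main Theorem}\label{sec:main}

Fix $0<\eta\le10^{-5}$, and let $M_0(\eta)$ be the constant of Lemma~\ref{lem:twins} below. We prove the two parts of Theorem~\ref{thm:main} together, by setting
\[
(\beta,M)=(\tfrac29,1)\ \text{ in part 1},\qquad (\beta,M)=(\tfrac14,M_0(\eta))\ \text{ in part 2},\qquad \gamma=\frac{\eta}{4M}.
\]
We take $C$ large in terms of $\eta$. This ensures that $p>M$. It also makes $\zeta$ as small, and $\sqrt n/(k\log n)$ as large, as we wish in terms of $\eta$. Most of the work goes into the following statement.

\begin{proposition}\label{prop:additive}
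If $f$ is a cochain on $F^rX$ with $\eps=\|\delta f\|\le\beta-4\eta$, then $\dist(f)\le3\eps+7\eta$.
\end{proposition}

\paragraph{Roadmap.}
In Step 1 we attach a finite list of classes of labelings to each chamber. In Step 2 we show that these lists are locally constant on almost all chambers. In Step 3 we name their entries consistently, and in Step 4 we turn one entry into a global labeling. Section~\ref{sec:finish} then deduces the theorem.

\subsection{Step 1: Labelings of a chamber}

\begin{definition}\label{def:twins}
Let $V$ be a finite set with the uniform measure. Let $\phi:V\times V\to\Lambda$ satisfy $\phi(T,S)=\phi(S,T)^{-1}$ and $\phi(S,S)=1$.
\begin{enumerate}
\item A labeling $g:V\to\Lambda$ \emph{satisfies} $(S,T)$ if $g(T)=\phi(S,T)g(S)$. Its \emph{error} $\err(g)$ is the probability that an independent uniform pair is not satisfied.
\item Two labelings are \emph{aligned} if they agree on more than half of $V$.
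\item A \emph{family} is a set $\cS$ of labelings of error at most $\frac14-\eta$ that is closed under the shifts $g\mapsto ga$, $a\in\Lambda$. Two members are \emph{twins in $\cS$} if they are aligned with exactly the same members of $\cS$.
\end{enumerate}
\end{definition}

Let $\Tw(\cS)$ be the set of twin classes. Twins are aligned, since each labeling is aligned with itself. Hence $\Lambda$ acts freely on $\Tw(\cS)$ by shifts. Let $\nu(\cS)$ be the number of orbits. Note that $\Tw(\cS)$ depends only on the set $\cS$, and not on $\phi$.

\begin{lemma}[Twin lemma]\label{lem:twins}
Let $\cS$ be a family.
\begin{enumerate}
\item Two aligned labelings of error at most $\theta$ differ on at most a $2\theta$ fraction of $V$.
\item Two members of $\cS$ that differ on less than a $2\sqrt\eta$ fraction of $V$ are twins.
\item If all members have error less than $\frac29$, then $\nu(\cS)\le1$.
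\item In general, $\nu(\cS)\le M_0(\eta)=\exp(O(\eta^{-4}))$.
\item If $\cS\subseteq\cS'$ are families, then $\nu(\cS)\le\nu(\cS')$. If equality holds, then $Z\mapsto Z\cap\cS$ is a $\Lambda$-equivariant bijection $\Tw(\cS')\to\Tw(\cS)$.
\end{enumerate}
\end{lemma}

We prove this lemma in Section~\ref{sec:twins}. We apply it with $V=\binom{[d]}k$. For a chamber $c$, define
\[
\phi_c(S,T)=\begin{cases}f(c_S,c_T)&\text{if }S\cap T=\emptyset,\\ 1&\text{otherwise.}\end{cases}
\]
Let $\err_c$ be the error with respect to $\phi_c$, and put $\cS_c(\theta)=\{g:\err_c(g)\le\theta\}$. For $\theta\le\beta-\eta$, this is a family with $\nu(\cS_c(\theta))\le M$.

Each $S\in V$ gives a \emph{cone labeling} $g_{c,S}=\phi_c(S,\cdot)$. Put $e_c(S)=\err_c(g_{c,S})$ and $e(c)=\E_S\,e_c(S)$. Two independent elements of $V$ intersect with probability at most $\zeta$, so
\begin{equation}\label{eq:mean}
\E_c\,e(c)\le\eps+3\zeta\le\eps+\eta/2 .
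\end{equation}
A random element of $V$ contains a given color with probability $k/n$. Therefore, for all $c,c'$ and $g$,
\begin{equation}\label{eq:lip}
|\err_c(g)-\err_{c'}(g)|\le\frac{2k}n\,d_H(c,c'),\qquad |e(c)-e(c')|\le\frac{3k}n\,d_H(c,c').
\end{equation}

\subsection{Step 2: Stabilizing the lists}

The next lemma is proved in Section~\ref{sec:spectral}.

\begin{lemma}[Concentration]\label{lem:conc}
For every nonempty $\cB\subseteq G$ and every $R\ge0$,
\[
\Pr_c[d_H(c,\cB)\ge R]\le e^{4-R/\sqrt n}/\Pr[\cB].
\]
\end{lemma}

Put $\theta_j=\eps+2\eta+j\eta/M$ for $0\le j\le M$. All these numbers are at most $\beta-\eta$. By \eqref{eq:mean} and Markov's inequality, at least an $\eta/2$ fraction of the chambers have $e(c)\le\eps+\eta$. For such a chamber,
\[
1\le\nu(\cS_c(\theta_0))\le\dots\le\nu(\cS_c(\theta_M))\le M,
\]
so two consecutive terms are equal. Hence there are $j<M$ and $1\le\ell\le M$ such that the set
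\[
\cB=\{c:\ e(c)\le\eps+\eta,\ \ \nu(\cS_c(\theta_j))=\nu(\cS_c(\theta_{j+1}))=\ell\}
\]
has measure at least $\eta/(2M^2)$. Let $\theta=(\theta_j+\theta_{j+1})/2$, so that $\theta_j=\theta-2\gamma$ and $\theta_{j+1}=\theta+2\gamma$.

Call $c$ \emph{good} if $d_H(c,\cB)\le\gamma n/(3k)$. By Lemma~\ref{lem:conc}, the fraction $\mu$ of chambers that are not good satisfies
\begin{equation}\label{eq:mu}
\mu\le\frac{2e^4M^2}{\eta}\exp\Bigl(-\frac{\gamma\sqrt n}{3k}\Bigr).
\end{equation}
If $c$ is good and $b\in\cB$ is nearest to it, then \eqref{eq:lip} gives
\[
\cS_b(\theta-2\gamma)\subseteq\cS_c(\theta-\gamma)\subseteq\cS_c(\theta+\gamma)\subseteq\cS_b(\theta+2\gamma).
\]
Thus every good chamber satisfies
\begin{equation}\label{eq:good}
\nu(\cS_c(\theta-\gamma))=\nu(\cS_c(\theta+\gamma))=\ell,\qquad e(c)\le\eps+\eta+\gamma .
\end{equation}
The \emph{list} of a good chamber $c$ is $\Tw_c=\Tw(\cS_c(\theta))$.

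\begin{lemma}\label{lem:local}
Let $c,c'$ be good with $d_H(c,c')\le20$. Each class of $\Tw_c$ intersects exactly one class of $\Tw_{c'}$, and two classes intersect if and only if they lie in the same twin class of $\cS_c(\theta+\gamma)$. The resulting map $\pi_{cc'}:\Tw_c\to\Tw_{c'}$ is a $\Lambda$-equivariant bijection. For three good chambers at pairwise distance at most $20$, we have $\pi_{c'c''}\circ\pi_{cc'}=\pi_{cc''}$.
\end{lemma}

\begin{proof}
Write $\cS^\pm=\cS_c(\theta\pm\gamma)$. Since $40k/n\le\gamma$, each of the families $\cS_c(\theta)$, $\cS_{c'}(\theta)$ and $\cS_{c''}(\theta)$ lies between $\cS^-$ and $\cS^+$. By \eqref{eq:good} and Lemma~\ref{lem:twins}(5), the classes of each of them are exactly its intersections with the classes of $\cS^+$. Moreover, every class of $\cS^+$ meets $\cS^-$. So all three lists are identified with $\Tw(\cS^+)$, and two classes intersect precisely when they correspond under this identification.
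\end{proof}

\subsection{Step 3: Gluing}

The following lemma is proved in Section~\ref{sec:glue}.

\begin{lemma}[Gluing lemma]\label{lem:glue}
There are absolute constants $q_0$ and $A\ge1$ such that the following holds for odd $q\ge q_0$ and $n\ge60$. Let $\Gamma$ be a group with no element of order $p$, and let $\cG\subseteq G$ have measure $1-\mu$. Suppose that $\omega(c,c')\in\Gamma$ is given for all $c,c'\in\cG$ with $d_H(c,c')\le20$, and that
\[
\omega(c',c'')\,\omega(c,c')=\omega(c,c'')
\]
whenever all three terms are defined. Then there is $\sigma:G\to\Gamma$ such that
\[
\sum_{i\in[d]}\Pr[\text{a random step of color $i$ is not smooth}]\le n^A\mu .
\]
Here a step $(c,c')$ is \emph{smooth} if $c,c'\in\cG$ and $\sigma(c')=\omega(c,c')\sigma(c)$.
\end{lemma}

For each good $c$, choose an equivariant bijection $\iota_c:\Tw_c\to\{1,\dots,\ell\}\times\Lambda$. The group of equivariant permutations of this set is $\Gamma\cong\Lambda^\ell\rtimes\Sym_\ell$. It has no element of order $p$, because $\ell\le M<p$. Apply Lemma~\ref{lem:glue} to the good chambers, with $\omega(c,c')=\iota_{c'}\pi_{cc'}\iota_c^{-1}$, and put
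\[
Z_c^x=\iota_c^{-1}\bigl(\sigma(c)(x,1)\bigr),\qquad 1\le x\le\ell .
\]
These classes represent the $\ell$ orbits of $\Tw_c$. For every smooth step $(c,c')$ we have $\pi_{cc'}(Z_c^x)=Z_{c'}^x$. By \eqref{eq:mu} and our choice of $C$,
\begin{equation}\label{eq:rough}
n^A\mu\le 1/n\le\zeta .
\end{equation}
This is where the factor $\log^2(r+2)$ in the dimension is used.

\subsection{Step 4: Decoding}

We use the following consequence of Lemma~\ref{lem:poincare}. If $F$ is a Hilbert-space-valued function on a coset of $U_J$, then
\begin{equation}\label{eq:poincare}
\Var F\le\sum_{i\in J}\ \E_{c,\,u\in U_i}\|F(c)-F(cu)\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
For a good chamber $c$, give $S\in V$ the weight
\[
\tilde w_c(S)=\max\{\theta_0-e_c(S),0\}\le\tfrac14 .
\]
By \eqref{eq:good}, $\E_S\,\tilde w_c(S)\ge\eta-\gamma\ge\eta/2$. If $\tilde w_c(S)>0$, then $g_{c,S}\in\cS_c(\theta)$. In that case there is a unique pair $(x,a)$ with $g_{c,S}\,a\in Z_c^x$. We call $x$ the \emph{index} of $(c,S)$, and we put $h_{c,S}=g_{c,S}\,a$.

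Fix the index $x$ of largest total weight. Let $w_c(S)=\tilde w_c(S)$ if $c$ is good and $(c,S)$ has index $x$, and let $w_c(S)=0$ otherwise. Define
\[
m_c=\E_S\,w_c(S),\qquad y_c(T)=\E_S\bigl[w_c(S)\,\be_{h_{c,S}(T)}\bigr],\qquad z_c(T)=\frac{y_c(T)}{\max\{m_c,\gamma/2\}} .
\]
Then $\E_c\,m_c\ge(1-\mu)\eta/(2\ell)\ge\gamma$. Each $z_c(T)$ is a nonnegative vector in $\ell^2(\Lambda)$ of total mass at most $1$.

\medskip\noindent\emph{These quantities change slowly.}
Let $(c,c')$ be a smooth step of color $i$, and let $i\notin S$. The labelings $g=g_{c,S}$ and $g'=g_{c',S}$ agree on every $T$ not containing $i$, and $|e_c(S)-e_{c'}(S)|\le2k/n$.

Suppose that $\tilde w_c(S)$ or $\tilde w_{c'}(S)$ is positive. Then both labelings have error at most $\theta_0+4k/n\le\theta$ in both chambers. By Lemma~\ref{lem:twins}(2), they are twins in $\cS_c(\theta+\gamma)$. By Lemma~\ref{lem:local}, $Z_c^x$ and $Z_{c'}^x$ come from the same class of that family. So for every $a\in\Lambda$,
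\[
ga\in Z_c^x\iff g'a\in Z_{c'}^x .
\]
It follows that $|w_c(S)-w_{c'}(S)|\le2k/n$, and that the same shift $a$ is used when both weights are positive.

The sets $S$ containing $i$ have measure $k/n$. Hence, for every $T$ not containing $i$,
\[
|m_c-m_{c'}|\le\frac{3k}n,\qquad \|y_c(T)-y_{c'}(T)\|_1\le\frac{3k}n,\qquad \|z_c(T)-z_{c'}(T)\|_1\le\frac{12k}{\gamma n}.
\]
For an $r$-face $s$ with color set $T$, let $z(s)$ be the average of $z_c(T)$ over the chambers containing $s$. Apply \eqref{eq:poincare} to $m_c$ on $G$, and to $z_c(T)$ on each coset of $U_{[d]\setminus T}$. Using \eqref{eq:rough} for the steps that are not smooth, we get
\begin{equation}\label{eq:variance}
\Var(m_c)\le10\zeta,\qquad \E_c\|z_c(T)-z(c_T)\|_2^2\le146\,\zeta/\gamma^2\quad\text{for all }T\in V .
\end{equation}
In particular, $m_c\ge\gamma/2$ except with probability $40\zeta/\gamma^2$.

\medskip\noindent\emph{Rounding.}
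If $m_c\ge\gamma/2$, then $z_c$ is a convex combination of labelings in $Z_c^x$ of error at most $\theta_0$. Any two of these, say $h$ and $h'$, are aligned. By Lemma~\ref{lem:twins}(1),
\[
\Pr_{S,T}[h'(T)\ne\phi_c(S,T)h(S)]\le\err_c(h)+\Pr_T[h(T)\ne h'(T)]\le3\theta_0 .
\]
So for these chambers, $\E_{S,T}\langle\phi_c(S,T)z_c(S),z_c(T)\rangle\ge1-3\theta_0$. Now average over $c$, replace $z_c$ by $z$ using \eqref{eq:variance}, and condition on $S\cap T=\emptyset$. For a random edge $ss'$ of $F^rX$, this gives
\[
\E\,\langle f(ss')z(s),z(s')\rangle\ge1-3\theta_0-\frac{40\zeta}{\gamma^2}-\frac{2\sqrt{146\zeta}}\gamma-\zeta\ge1-3\eps-7\eta .
\]
Draw $g(s)$ from $z(s)$, independently for each $s$, placing any missing mass on the identity. The expected weight of the edges with $g(s')=f(ss')g(s)$ is at least the left-hand side. Hence $\dist(f)\le3\eps+7\eta$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:finish}

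The last ingredient is proved in Section~\ref{sec:spectral}.

\begin{lemma}[Small cochains]\label{lem:small}
Suppose that $6\sqrt\zeta\le1/200$. If $\dist(f)\le10^{-3}$, then $\|\delta f\|\ge\dist(f)/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a cochain, and put $\eps=\|\delta f\|$ and $D=\dist(f)$. If $\eps>\beta-4\eta$, then $\eps\ge(\beta-4\eta)D$ because $D\le1$. If $D\le10^{-3}$, then $\eps\ge D/3$ by Lemma~\ref{lem:small}. In the remaining case $7\eta\le D/4$, so Proposition~\ref{prop:additive} gives $\eps\ge D/4$. Thus $h^1(F^rX,\Lambda)\ge\beta-4\eta$. Replacing $\eta$ by $\eta/4$ finishes the proof.\footnote{The definition in \cite[Section 2]{DOV26} also asks for expansion of $0$-cochains. By Lemma~\ref{lem:mixing}, that constant is at least $1-6\sqrt\zeta$.}
\end{proof}

\section{Spectral estimates}\label{sec:spectral}

In this section $q\ge16$, and functions take values in a real Hilbert space. Let $E_iF(c)=\E_{u\in U_i}F(cu)$ and $Q_i=1-E_i$. Both are orthogonal projections, and
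\[
\|Q_iF\|^2=\tfrac12\,\E_{c,\,u\in U_i}\|F(c)-F(cu)\|^2 .
\]

\subsection{The Poincar\'e inequality and concentration}

\begin{lemma}\label{lem:poincare}
Let $J\subseteq[d]$ and let $F$ be a function on a coset of $U_J$. Then
\[
(1-2q^{-1/2})\Var F\le\sum_{i\in J}\|Q_iF\|^2 .
\]
In particular, \eqref{eq:poincare} holds.
\end{lemma}

\begin{proof}
If $i\ne j$ are not adjacent, then $Q_i$ and $Q_j$ commute, so $Q_iQ_j+Q_jQ_i\succeq0$. If they are adjacent, Fact~\ref{fact:kms}(2) shows that the nonzero eigenvalues of $Q_i+Q_j$ are at least $1-q^{-1/2}$. Hence $(Q_i+Q_j)^2\succeq(1-q^{-1/2})(Q_i+Q_j)$, that is,
\[
Q_iQ_j+Q_jQ_i\succeq-q^{-1/2}(Q_i+Q_j).
\]
Each color has two neighbors. So $\Delta=\sum_{i\in J}Q_i$ satisfies $\Delta^2\succeq(1-2q^{-1/2})\Delta$. The kernel of $\Delta$ consists of the constants, since the groups $U_i$ generate $U_J$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
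Let $m=\E\,d_H(c,\cB)$, let $F(c)=d_H(c,\cB)-m$, and put $\Psi(s)=\E\,e^{sF}$. Along a step $(c,c')$ the function $F$ changes by at most $1$, so
\[
\bigl(e^{sF(c)/2}-e^{sF(c')/2}\bigr)^2\le\frac{s^2}4\bigl(e^{sF(c)}+e^{sF(c')}\bigr).
\]
Applying \eqref{eq:poincare} to $e^{sF/2}$ gives $\Psi(s)-\Psi(s/2)^2\le\frac12ns^2\Psi(s)$. For $|s|\le n^{-1/2}$, this implies $\Psi(s)\le e^{ns^2}\Psi(s/2)^2$. Since $\E F=0$, we have $\Psi(2^{-j}s)^{2^j}\to1$. Iterating therefore gives $\Psi(s)\le e^{2ns^2}\le e^2$.

Taking $s=-n^{-1/2}$ yields $\Pr[\cB]\,e^{m/\sqrt n}\le e^2$. Taking $s=n^{-1/2}$ yields $\Pr[d_H(c,\cB)\ge R]\le e^{2+(m-R)/\sqrt n}$. Combining the two proves the lemma.
\end{proof}

\subsection{Mixing of swap walks}

\begin{lemma}\label{lem:mixing}
Let $\tau$ be a face of $X$ with $|\tau|\le k$, possibly empty, and let $1\le a,b\le2k$. Choose a uniform chamber containing $\tau$. In it, choose uniform faces $s,s'$ of sizes $a,b$ that are disjoint from $\tau$ and from each other. Then for all functions $\varphi,\psi$,
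\[
\bigl|\E\langle\varphi(s),\psi(s')\rangle-\langle\E\varphi,\E\psi\rangle\bigr|\le6\sqrt\zeta\,\sqrt{\Var\varphi\cdot\Var\psi}.
\]
\end{lemma}

\begin{proof}
We may assume that $\zeta<1/36$ and that $\varphi,\psi$ have mean zero. Let $J$ be the set of colors not in $\tau$, so that $|J|-a\ge n/2$. For an $a$-set $S\subseteq J$, let $F_S(c)$ be the average of $\psi(c_T)$ over the $b$-sets $T\subseteq J\setminus S$. The left-hand side equals $|\E_{S,c}\langle\varphi(c_S),F_S(c)\rangle|$. So it suffices to show that $\E_S\|F_S\|^2\le32\zeta\|\psi\|^2$.

The operator $Q_i$ annihilates $c\mapsto\psi(c_T)$ unless $i\in T$, and this has probability at most $2b/n$. By Cauchy--Schwarz,
\[
\|Q_iF_S\|^2\le\frac{2b}n\,\E_{T\subseteq J\setminus S}\bigl[\mathbf 1_{i\in T}\,\E_c\|\psi(c_T)\|^2\bigr].
\]
Sum over $i$, average over $S$ and apply Lemma~\ref{lem:poincare}. This gives $\E_S\Var F_S\le(4b^2/n)\|\psi\|^2\le16\zeta\|\psi\|^2$.

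It remains to bound the mean of $F_S$. The function $\bar\psi(T)=\E_c\psi(c_T)$ has mean zero over all $b$-sets $T\subseteq J$. Such a set meets $S$ with probability $\pi\le ab/|J|\le8\zeta$. Hence
\[
\E_cF_S=-(1-\pi)^{-1}\,\E_{T\subseteq J}\bigl[\mathbf 1_{T\cap S\ne\emptyset}\,\bar\psi(T)\bigr].
\]
Its squared norm is at most $\pi(1-\pi)^{-2}\|\psi\|^2\le16\zeta\|\psi\|^2$.
\end{proof}

Lemmas~\ref{lem:poincare} and~\ref{lem:mixing} hold, with the same proofs, for every connected finite cover of $X$. Indeed, the links are unchanged, and $\widetilde G$ acts transitively on the chambers of the cover from the right.

\subsection{Small cochains}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Put $\lambda=1/200$, $\eps=\|\delta f\|$ and $D=\dist(f)$. Replace $f(uv)$ by $g(v)^{-1}f(uv)g(u)$ for an optimal labeling $g$. This changes neither $\eps$ nor $D$, and now $\Pr[f(uv)\ne1]=D$. By optimality, the identity is a most frequent value of $f(u\,\cdot)$ at each vertex $u$ of $F^rX$.

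Let $uvw$ be a random ordered triangle, and put $a_u=\Pr[f(uv)\ne1\mid u]$. Apply Lemma~\ref{lem:mixing} in the link of $u$, first to $v\mapsto\be_{f(uv)}$ and then to $v\mapsto\mathbf 1_{f(uv)\ne1}$. We obtain
\begin{equation}\label{eq:linkmix}
\Pr[f(uv)\ne f(uw)\mid u]\ge(1-\lambda)a_u,\qquad \Pr[f(uv)\ne1,\ f(uw)\ne1\mid u]\le(a_u+\lambda)a_u .
\end{equation}
Call $u$ \emph{heavy} if $a_u>1/20$, and \emph{light} otherwise. The heavy vertices have measure at most $20D$. Put $B=\E[a_u\mathbf 1_{u\text{ heavy}}]\le D$.

A triangle is violated if $f(uv)\ne f(uw)$ and $f(vw)=1$. Given the union of the faces $v$ and $w$, its partition into $v$ and $w$ is independent of $u$. So Lemma~\ref{lem:mixing}, with $a=k$ and $b=2k$, gives
\[
\Pr[u\text{ heavy},\ f(vw)\ne1]\le20D^2+\lambda\sqrt{20}\,D\le0.045D .
\]
Together with \eqref{eq:linkmix}, this yields
\begin{equation}\label{eq:heavy}
\eps\ge(1-\lambda)B-0.045D\ge B-0.05D .
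\end{equation}

A triangle is also violated if exactly one of its edges is nontrivial. With probability at least $D-2B$, the edge $uv$ is nontrivial and has two light endpoints. By \eqref{eq:linkmix}, the probability that in addition $uw$ or $vw$ is nontrivial is at most $2(\frac1{20}+\lambda)D=0.11D$. There are three choices for the nontrivial edge, so
\begin{equation}\label{eq:light}
\eps\ge3(0.89D-2B).
\end{equation}
Adding six times \eqref{eq:heavy} to \eqref{eq:light} gives $7\eps\ge2.37D$.
\end{proof}

\section{The twin lemma}\label{sec:twins}

In this section we prove Lemma~\ref{lem:twins}. We write $\vol$ for the uniform measure on $V$.

\subsection{Majority agreement}

\begin{proof}[Proof of items 1--3]
Let $g,h$ have error at most $\theta$, and put $w_a=\vol\{g=ha\}$. If both labelings satisfy $(S,T)$, then $h(S)^{-1}g(S)=h(T)^{-1}g(T)$. Therefore
\begin{equation}\label{eq:gap}
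\sum_aw_a^2\ge1-2\theta,\qquad\text{and so}\qquad w_a(1-w_a)\le\theta\quad\text{for every }a .
\end{equation}
If $w_1>1/2$, then $1-w_1\le2\theta$. This is item 1.

For members of a family, \eqref{eq:gap} gives $|w_1-\frac12|\ge\sqrt\eta$. So changing $g$ to another member on less than a $2\sqrt\eta$ fraction of $V$ cannot change whether it is aligned with $h$. This is item 2.

If $\theta<2/9$, then $w_1\notin[\frac13,\frac23]$. Hence alignment is transitive, and aligned members are twins. Also $\max_aw_a\ge\sum_aw_a^2>1/2$, so $g$ is aligned with a shift of $h$. This is item 3.
\end{proof}

\subsection{Counting twin classes}

The idea is that a labeling is determined, up to twins and shifts, by the pairs it satisfies in a bounded random sample. We have to be careful about parts of $V$ that are joined to the rest by few satisfied pairs, since these can be shifted independently. We therefore keep only one large connected part.

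\begin{proof}[Proof of item 4]
Let $m=\lceil192/\eta^2\rceil$, $\xi=\sqrt{12/m}\le\eta/4$ and $M_0=4\cdot2^{2m^2}$. For $x:V\to\ell^2(\Lambda)$, define
\[
\mathsf Ax(T)=\E_S[\phi(S,T)x(S)].
\]

\medskip\noindent\emph{The sample.}
Choose $S_1,\dots,S_m,T_1,\dots,T_m\in V$ and $j\in\{1,\dots,m\}$ uniformly and independently. Let $g\in\cS$, and shift it so that $g(S_1)=1$. For each $i$, consider the graph of satisfied pairs on $S_1,\dots,S_i$. Let $W_i\subseteq V$ consist of the points that form a satisfied pair with some vertex in the component of $S_1$. For $W\subseteq V$, put
\[
\cut(W)=\Pr_{S,T}[S\in W,\ T\notin W,\ g\text{ satisfies }(S,T)].
\]
The sets $W_i$ increase with $i$. If $S_{i+1}\in W_i$, then every point forming a satisfied pair with $S_{i+1}$ lies in $W_{i+1}$. Using one additional sample point when $i=m$, we get $\E[\vol W_{i+1}-\vol W_i]\ge\E\cut(W_i)$. Summing over $i$ shows that $W=W_j$ satisfies $\E\cut(W)\le1/m$. Also $\E[1-\vol W_1]=\err(g)<1/4$, so $\vol W>1/2$ with probability more than $1/2$.

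Put $x(S)=\mathbf 1_W(S)\,\be_{g(S)}$, and define the estimates
\[
\hat y(T)=\frac1m\sum_{i=1}^m\phi(T_i,T)x(T_i),\qquad \hat w=\frac1m\sum_{i=1}^m\mathbf 1_W(T_i).
\]
The points $T_i$ are independent of $x$. So $\|\mathsf Ax-\hat y\|^2$ and $(\vol W-\hat w)^2$ each have expectation at most $1/m$. By Markov's inequality, with probability at least $\frac12-\frac3{12}=\frac14$,
\begin{equation}\label{eq:success}
\vol W>\tfrac12,\qquad\cut(W)\le\xi^2,\qquad\|\mathsf Ax-\hat y\|\le\xi,\qquad|\vol W-\hat w|\le\xi .
\end{equation}

The \emph{record} of $g$ is the graph of satisfied pairs on the $2m$ sample points. There are at most $2^{2m^2}$ records. Given the sample and $j$, the record determines which $T_i$ lie in $W$. It also determines their labels, by multiplying $\phi$ along a path from $S_1$. Hence it determines $\hat y$ and $\hat w$.

Suppose that $\nu(\cS)>M_0$, and choose labelings from $M_0+1$ different orbits. For some sample, \eqref{eq:success} holds for more than $2^{2m^2}$ of them. Two of these, $g$ and $g'$, have the same record. Denote the data of $g'$ by $W'$ and $x'$. Then
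\begin{equation}\label{eq:samerecord}
\|\mathsf Ax-\mathsf Ax'\|\le2\xi,\qquad|\vol W-\vol W'|\le2\xi .
\end{equation}
We show that $g$ and $g'$, shifted as above, are twins. This is a contradiction. Fix $h\in\cS$, and write $\be_h$ for the function $S\mapsto\be_{h(S)}$.

\medskip\noindent\emph{Restricting to $W$ preserves alignment.}
We claim that $g$ is aligned with $h$ if and only if $\langle x,\be_h\rangle>1/2$. The inner product is the measure of $\{g=h\}\cap W$, so one direction is clear.

Suppose that $g$ is aligned with $h$ but $\langle x,\be_h\rangle\le1/2$. Then each of the three sets
\[
\{g=h\}\cap W,\qquad\{g=h\}\setminus W,\qquad\{g\ne h\}
\]
has measure at most $1/2$. So at least half of all pairs have their ends in different sets. Such a pair is unsatisfied by $g$, or unsatisfied by $h$, or is a satisfied pair of $g$ with exactly one end in $W$. Thus $\frac12\le\frac12-2\eta+2\xi^2$, which is false. This proves the claim, and the same claim holds for $g'$ and $x'$.

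\medskip\noindent\emph{Interpolation.}
Suppose that exactly one of $g,g'$ is aligned with $h$. By the claim, there is $\tau\in[0,1]$ such that $x_\tau=(1-\tau)x+\tau x'$ satisfies $\langle x_\tau,\be_h\rangle=1/2$. Put
\[
\Psi(\tau)=\langle x_\tau,\mathsf Ax_\tau\rangle+\bigl(1-(1-\tau)\vol W-\tau\vol W'\bigr)^2 .
\]
Every pair satisfied by $g$ lies inside $W$, lies outside $W$, or crosses $W$. Hence $\Psi(0)\ge\frac34+\eta-2\xi^2$, and the same bound holds for $\Psi(1)$. Since $\Psi$ is quadratic, \eqref{eq:samerecord} gives
\begin{align*}
\Psi(\tau)&=(1-\tau)\Psi(0)+\tau\Psi(1)-\tau(1-\tau)\bigl[\langle x-x',\mathsf A(x-x')\rangle+(\vol W-\vol W')^2\bigr]\\
&\ge\tfrac34+\eta-2\xi^2-\tfrac14(4\xi+4\xi^2)>\tfrac34 .
\end{align*}

On the other hand, choose $S,T$ independently. Draw independent labels from $x_\tau(S)$ and $x_\tau(T)$, using a new symbol $\star$ for the missing mass. Then $\Psi(\tau)$ is the probability that the two labels either satisfy $(S,T)$ or are both $\star$. With probability $2\cdot\frac12\cdot\frac12=\frac12$, exactly one of the labels agrees with $h$. If this happens and $h$ satisfies $(S,T)$, then the event fails. So $1-\Psi(\tau)\ge\frac12-\err(h)>\frac14$, a contradiction.
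\end{proof}

\subsection{Monotonicity}

\begin{proof}[Proof of item 5]
Let $\mathcal Z\subseteq\Tw(\cS')$ consist of the classes that meet $\cS$. Members of $\cS$ that are twins in $\cS'$ are also twins in $\cS$. This gives an equivariant surjection $\mathcal Z\to\Tw(\cS)$, so
\[
\nu(\cS)\le|\mathcal Z/\Lambda|\le\nu(\cS').
\]
These numbers are finite by item 4. If they are equal, then $\mathcal Z=\Tw(\cS')$ and the surjection is bijective on orbits. Both actions are free, so it is a bijection.
\end{proof}

\section{The gluing lemma}\label{sec:glue}

In this section we prove Lemma~\ref{lem:glue}. We view $\omega$ as an approximate homomorphism defined on the subgroups $U_J$ with $|J|\le20$. We extend it to the groups $H_i$ in $O(\log n)$ rounds, losing a constant factor in each round. We then finish on a subcomplex with six colors.

\subsection{Standard subgroups}

We use the notation of Theorem~\ref{thm:dov}.

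\begin{lemma}\label{lem:standard}
There is an absolute constant $A_0\ge1$ with the following property. Let $N\ge5$ and $D\subseteq[1,N-1]$. Let $\cH$ be a collection of standard subgroups of $U_D$ such that each of $U_{D\setminus C_1}$, $U_{D\setminus C_2}$, $U_{D\setminus C_3}$ is contained in a member of $\cH$. Then every element of $U_D$ is a product of six letters, and every word of length $L$ representing $1$ has $\cH$-area at most $A_0L$.
\end{lemma}

\begin{proof}
Each $U_{D'}$ is a group of block diagonal matrices. Erasing the entries outside its diagonal blocks is a homomorphism $\Unip_N(\F_q)\to U_{D'}$. It fixes $U_{D'}$ and sends $P_j$ into $U_{D'\setminus C_j}$. Applying it to each letter shows that Theorem~\ref{thm:dov} holds for $U_{D'}$, with $U_{D'\setminus C_j}$ in place of $P_j$. Taking $D'=D$ gives the first assertion.

Now consider a word of length $L$ representing $1$. Each letter lies in some $U_{D'}\in\cH$. It is a product of six elements of $U_{D'\setminus C_1}\cup U_{D'\setminus C_3}$, and substituting this product costs five relators. The new word has length $6L$ and its letters lie in $U_{D\setminus C_1}\cup U_{D\setminus C_3}$. So it has area $O(L)$.
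\end{proof}

\subsection{A subcomplex with six colors}

Let $I=\{\lfloor jn/6\rfloor:0\le j\le5\}$ and $X^I=\CC(G;(H_i)_{i\in I})$.

\begin{lemma}\label{lem:six}
There are absolute constants $q_0$ and $\beta_0>0$ such that $h^1(X^I,\Gamma)\ge\beta_0$ whenever $q\ge q_0$ is odd, $n\ge60$, and $\Gamma$ has no element of order $p$.
\end{lemma}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:l2g}.

\emph{Links.} Identify $H_i$ with $\Unip_n(\F_q)$. Consecutive colors of $I$ are at distance at most $\lceil n/6\rceil\le\lfloor n/5\rfloor$. So each of $C_1,C_2,C_3$ contains a color of $I\setminus\{i\}$. Hence Lemma~\ref{lem:standard} applies to the five subgroups $H_i\cap H_j$. By Theorem~\ref{thm:ko}, the coboundary expansion of every vertex link is bounded below by an absolute constant.

\emph{Spectrum.} Consider a coset of $U_J$ and distinct colors $i,j\in J$. Let $\varphi$ and $\psi$ be real functions of $c_i$ and of $c_j$ respectively, with mean zero and norm one. Then $\sum_a\|Q_a(\varphi+\psi)\|^2=\|Q_i\varphi\|^2+\|Q_j\psi\|^2\le2$. Lemma~\ref{lem:poincare} gives
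\[
2+2\langle\varphi,\psi\rangle\le\frac2{1-2q^{-1/2}},\qquad\text{that is,}\qquad\langle\varphi,\psi\rangle\le\lambda:=\frac2{\sqrt q-2}.
\]
Thus, in any link of $X^I$, the walk has norm at most $\lambda$ on functions with mean zero on every color class. On functions constant on the color classes it is the walk on a complete graph, whose nontrivial eigenvalues are negative. So the second eigenvalue is at most $\lambda$.

\emph{Cohomology.} Each $U_{\{a,b\}}$ lies in some $H_i$ with $i\in I$. By Fact~\ref{fact:kms}(3), $\widetilde G$ is therefore the amalgam of the groups $H_i$, $i\in I$, along their intersections. By \cite[Theorem 2.4]{AH93}, this is equivalent to $\CC(\widetilde G;(H_i)_{i\in I})$ being connected and simply connected. By Fact~\ref{fact:kms}(1), this complex covers $X^I$ with deck group $K$. Hence $\pi_1(X^I)\cong K$, and $H^1(X^I,\Gamma)$ is trivial by Fact~\ref{fact:kms}(4).

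Theorem~\ref{thm:l2g} now gives the result, once $q$ exceeds an absolute constant.
\end{proof}

\subsection{Extending an approximate homomorphism}

Let $\mathbb W$ be the group of all permutations of $G\times\Gamma$ of the form $(c,x)\mapsto(cu,\tau(c)x)$, where $u\in G$ and $\tau:G\to\Gamma$. We compose permutations from left to right. The distance between two elements of $\mathbb W$ is the fraction of $c$ for which they differ on $\{c\}\times\Gamma$. This metric is invariant under left and right multiplication.

Let $\Sigma_b$ be the union of the groups $U_J$ with $|J|\le b$. A \emph{transport at scale $b$} is a map $\Phi:\Sigma_b\to\mathbb W$ of the form
\[
\Phi(u):(c,x)\mapsto(cu,\tau(c,u)x).
\]
Its \emph{defect} is the largest distance between $\Phi(u)\Phi(v)$ and $\Phi(uv)$, over all $u,v$ in a common $U_J$ with $|J|\le b$. Equivalently, it is the largest value of
\begin{equation}\label{eq:defect}
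\Pr_c\bigl[\tau(c,uv)\ne\tau(cu,v)\,\tau(c,u)\bigr]
\end{equation}
over these pairs.

\begin{lemma}\label{lem:extend}
Let $20\le b<b'\le\min\{d,20b/19\}$. A transport at scale $b$ with defect $\rho$ extends to a transport at scale $b'$ with defect at most $18A_0\rho$.
\end{lemma}

\begin{proof}
Let $J$ be a set of colors with $b<|J|\le b'$. It is a union of maximal arcs of the cycle, and $U_J$ is a product of unitriangular groups, one for each arc. Place these groups along the diagonal. This identifies $U_J$ with a standard subgroup $U_D\le\Unip_N(\F_q)$, where $N>|J|=|D|$ and no two consecutive indices are missing from $D$. Each $C_j$ then contains at least
\[
\bigl\lfloor\lfloor N/5\rfloor/2\bigr\rfloor\ge(N-9)/10\ge|J|/20
\]
elements of $D$. So $|D\setminus C_j|\le b$. Hence Lemma~\ref{lem:standard} applies to the collection $\cH_J=\{U_{J'}:J'\subseteq J,\ |J'|\le b\}$.

For $u\in\Sigma_{b'}\setminus\Sigma_b$, let $J(u)$ be the smallest set with $u\in U_{J(u)}$. It exists by Fact~\ref{fact:kms}(1). Write $u=u_1\cdots u_6$ with letters from $\cH_{J(u)}$, and define $\Phi(u)=\Phi(u_1)\cdots\Phi(u_6)$.

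Now let $u,v\in U_J$ with $b<|J|\le b'$. The element $\Phi(u)\Phi(v)\Phi(uv)^{-1}$ is the value of the original transport on a word of length at most $18$ in letters from $\cH_J$. This word represents $1$, so it has area at most $18A_0$. The value of each relator is within distance $\rho$ of the identity. By invariance of the metric, the value of the word is within distance $18A_0\rho$ of the identity.
\end{proof}

\subsection{Proof of the gluing lemma}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
For $u\in\Sigma_{20}$, put $\tau(c,u)=\omega(c,cu)$ if $c,cu\in\cG$, and $\tau(c,u)=1$ otherwise. If $u,v\in U_J$ with $|J|\le20$, then $c$, $cu$ and $cuv$ are at pairwise distance at most $20$. So this transport has defect at most $3\mu$. After $O(\log n)$ applications of Lemma~\ref{lem:extend}, we have a transport at scale $d$ with defect $\rho\le n^{O(1)}\mu$. It is defined on all the groups $H_i$.

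For each vertex and each edge $\alpha$ of $X^I$, independently choose a uniform chamber $b(\alpha)$ containing $\alpha$. The probabilities below include these choices. For $i\in I$ and $c\in G$, put
\[
\sigma_i(c)=\tau(b,b^{-1}c),\qquad\text{where }b=b(c_i).
\]
If $c$ is uniform, then $b\in G$ and $b^{-1}c\in H_i$ are uniform and independent. So \eqref{eq:defect} gives, for every $u\in H_i$,
\begin{equation}\label{eq:section}
\Pr\bigl[\sigma_i(cu)\ne\tau(c,u)\,\sigma_i(c)\bigr]\le\rho .
\end{equation}

Define a cochain $F$ on $X^I$ by
\[
F(c_ic_j)=\sigma_j(b')^{-1}\sigma_i(b'),\qquad\text{where }b'=b(\{c_i,c_j\}).
\]
For uniform $c$ we have $b'=cu$, where $u$ is uniform in $H_i\cap H_j$ and is independent of $c$ and of the choices at vertices. Applying \eqref{eq:section} to $i$ and to $j$, we get
\begin{equation}\label{eq:transition}
\Pr\bigl[F(c_ic_j)\ne\sigma_j(c)^{-1}\sigma_i(c)\bigr]\le2\rho .
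\end{equation}
The values $\sigma_j(c)^{-1}\sigma_i(c)$ satisfy every triangle of $c$, so $\E\|\delta F\|\le6\rho$. By Lemma~\ref{lem:six}, there is $a:X^I(0)\to\Gamma$ with $F(c_ic_j)=a(c_j)a(c_i)^{-1}$ except with probability $O(\rho)$. Together with \eqref{eq:transition}, this shows that the six elements $\sigma_i(c)a(c_i)$, $i\in I$, coincide except with probability $O(\rho)$. Put $\sigma(c)=\sigma_0(c)a(c_0)$.

Let $j$ be any color, and choose $i\in I\setminus\{j\}$. Every $u\in U_j$ lies in $H_i$, so $(cu)_i=c_i$. By \eqref{eq:section}, except with probability $O(\rho)$,
\[
\sigma(cu)=\sigma_i(cu)a(c_i)=\tau(c,u)\sigma_i(c)a(c_i)=\tau(c,u)\sigma(c).
\]
If also $c,cu\in\cG$, then the step is smooth. Summing over $j$, the expected value of the sum in the lemma is $O(n\rho)+2n\mu\le n^A\mu$, for an absolute constant $A$. Some choice of the chambers $b(\alpha)$ attains this bound.
\end{proof}

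\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{The cover.} Every element of $K$ has the form $1+\mathfrak fB$ for a polynomial matrix $B$. The map $1+\mathfrak fB\mapsto B_{12}\bmod\mathfrak f$ is a homomorphism to the additive group of $\F_q[t]/(\mathfrak f)$. It is onto, because iterated commutators of the generators give $e_{1,2}(b)\in\widetilde G$ for every polynomial $b$. Composing with a nonzero $\F_p$-linear functional gives a surjection $K\to\Z/p$.

The quotient of $\CC(\widetilde G;(H_i)_{i\in[d]})$ by the kernel of this surjection is a connected cover $\widehat X$ of $X$, with deck group $\Z/p$. The complex $F^r\widehat X$ covers $F^rX$ with the same deck group. By Lemma~\ref{lem:mixing}, its graph has second singular value at most $\lambda=6\sqrt\zeta$. We may assume that $\lambda<1$.

\medskip\noindent\emph{The cochain.}
For each $r$-face $s$, independently choose a uniform lift and call it $(s,0)$. Denote its translates by $(s,x)$, $x\in\Z/p$. Define $\omega(ss')\in\Z/p$ by requiring that $(s,x)$ be adjacent to $(s',x+\omega(ss'))$. On every triangle $ss's''$, the values $\omega(ss')$ and $\omega(s's'')$ are uniform and independent, and their sum is $\omega(ss'')$.

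Let $\bar x$ be the representative of $x\in\Z/p$ with $|\bar x|<p/2$. Let $a\in\Lambda$ have order $m$, and set
\[
f(ss')=a^{\overline{\omega(ss')}} .
\]
This is a cochain because $p$ is odd. A triangle can be violated only if its two digits have a sum of absolute value greater than $p/2$. Exactly $(p^2-1)/4$ ordered pairs of digits have this property. So we can fix the lifts in such a way that $\|\delta f\|\le\frac14(1-p^{-2})$.

\medskip\noindent\emph{The distance.}
Let $g$ be any labeling of the $r$-faces. Call a pair $(s,x),(s',y)$ \emph{matching} if $g(s')=a^{\overline{y-x}}g(s)$. The weight $\alpha$ of the edges with $g(s')=f(ss')g(s)$ equals the probability that a random edge of $F^r\widehat X$ is matching. For two independent vertices, $y-x$ is uniform and independent of $(s,s')$. So an independent pair is matching with probability at most $\lceil p/m\rceil/p$.

To compare the two distributions, put
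\[
\hat g(s,x)=a^{-\bar x}g(s),\qquad\kappa(x,y)=\overline{y-x}-\bar y+\bar x\in\{0,\pm p\}.
\]
A pair is matching if and only if $\hat g(s',y)=a^{\kappa(x,y)}\hat g(s,x)$. Let $L=\lceil\lambda^{-1/2}\rceil$, and split the digits into at most $L$ intervals of size at most $\lceil p/L\rceil$. Call a pair of intervals \emph{mixed} if $\kappa$ is not constant on their product. There are no mixed pairs if $p\le L$. Otherwise, in a mixed pair $|\bar y-\bar x|$ is within $2p/L$ of $p/2$. So two independent digits fall in a mixed pair with probability $O(1/L)$.

Let $B,B'$ be a pair of intervals that is not mixed, with constant value $\kappa$. The indicator that $\bar x\in B$, $\bar y\in B'$ and the pair is matching equals
\[
\bigl\langle\mathbf 1_{\bar x\in B}\,\be_{a^\kappa\hat g(s,x)},\ \mathbf 1_{\bar y\in B'}\,\be_{\hat g(s',y)}\bigr\rangle .
\]
By Lemma~\ref{lem:mixing}, its expectations under the two distributions differ by at most $\lambda\sqrt{\Pr[B]\Pr[B']}$. For a mixed pair, the same bound applies to the indicator of $\bar x\in B$, $\bar y\in B'$. These errors sum to at most $\lambda L$. Therefore
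\[
\alpha\le\frac{\lceil p/m\rceil}p+O(1/L)+\lambda L=\frac{\lceil p/m\rceil}p+O(\zeta^{1/4}).
\]
The last term is at most $\eta$ when $C$ is large enough. Since $g$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{BMVY25}\small

\bibitem[AH93]{AH93} H.~Abels and S.~Holz. Higher generation by subgroups. \emph{J. Algebra} 160 (1993).

\bibitem[Alo13]{Alo13} N.~Alon. Minimizing the number of carries in addition. arXiv:1209.1131.

\bibitem[AS94]{AS94} S.~Aida and D.~Stroock. Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} 1 (1994).

\bibitem[BCLR08]{BCLR08} M.~Ben-Or, D.~Coppersmith, M.~Luby and R.~Rubinfeld. Non-abelian homomorphism testing, and distributions close to their self-convolutions. \emph{Random Structures Algorithms} 32 (2008).

\bibitem[BLM24]{BLM24} M.~Bafna, N.~Lifshitz and D.~Minzer. Constant degree direct product testers with small soundness. arXiv:2402.00850.

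\bibitem[BM24]{BM24} M.~Bafna and D.~Minzer. Characterizing direct product testing via coboundary expansion. STOC 2024.

\bibitem[BMVY25]{BMVY25} M.~Bafna, D.~Minzer, N.~Vyas and Z.~Yun. Quasi-linear size PCPs with small soundness from HDX. STOC 2025.

\bibitem[DD24a]{DD24a} Y.~Dikstein and I.~Dinur. Agreement theorems for high dimensional expanders in the low acceptance regime: the role of covers. arXiv:2308.09582.

\bibitem[DD24b]{DD24b} Y.~Dikstein and I.~Dinur. Coboundary and cosystolic expansion without dependence on dimension or degree. arXiv:2304.01608.

\bibitem[DD24c]{DD24c} Y.~Dikstein and I.~Dinur. Swap cosystolic expansion. arXiv:2312.15325.

\bibitem[DDL24]{DDL24} Y.~Dikstein, I.~Dinur and A.~Lubotzky. Low acceptance agreement tests via bounded-degree symplectic HDXs. arXiv:2402.01078.

\bibitem[DH24]{DH24} Y.~Dikstein and M.~Hopkins. Chernoff bounds and reverse hypercontractivity on HDX. arXiv:2404.10961.

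\bibitem[DOV26]{DOV26} Y.~Dikstein, I.~Oppenheim and I.~Valentiner-Branth. Polynomial swap coboundary expansion with applications to LTCs and PCPs. arXiv:2611.16295.

\bibitem[DSS14]{DSS14} P.~Diaconis, X.~Shao and K.~Soundararajan. Carries, group theory, and additive combinatorics. arXiv:1309.0434.

\bibitem[EJ10]{EJ10} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.} 179 (2010).

\bibitem[EK16]{EK16} S.~Evra and T.~Kaufman. Bounded degree cosystolic expanders of every dimension. STOC 2016.

\bibitem[FNW92]{FNW92} M.~Fannes, B.~Nachtergaele and R.~F.~Werner. Finitely correlated states on quantum spin chains. \emph{Comm. Math. Phys.} 144 (1992).

\bibitem[GGR98]{GGR98} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45 (1998).

\bibitem[GK22]{GK22} R.~Gotlib and T.~Kaufman. List agreement expansion from coboundary expansion. arXiv:2210.15714.

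\bibitem[GM83]{GM83} M.~Gromov and V.~Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105 (1983).

\bibitem[GV25]{GV25} L.~Grave de Peralta and I.~Valentiner-Branth. High-dimensional expanders from Kac--Moody--Steinberg groups. arXiv:2401.05197.

\bibitem[HR26]{HR26} M.~Hopkins and A.~Ray. A simple sub-polynomial degree coboundary expander. arXiv:2605.22173.

\bibitem[KKL16]{KKL16} T.~Kaufman, D.~Kazhdan and A.~Lubotzky. Isoperimetric inequalities for Ramanujan complexes and topological expanders. arXiv:1409.1397.

\bibitem[KM21]{KM21} T.~Kaufman and D.~Mass. Unique-neighbor-like expansion and group-independent cosystolic expansion. ISAAC 2021.

\bibitem[KO21]{KO21} T.~Kaufman and I.~Oppenheim. Coboundary and cosystolic expansion from strong symmetry. arXiv:1907.01259.

\bibitem[KOW25]{KOW25} T.~Kaufman, I.~Oppenheim and S.~Weinberger. Coboundary expansion of coset complexes. arXiv:2411.02819.

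\bibitem[OS25]{OS25} R.~O'Donnell and N.~G.~Singer. Low-soundness direct-product testers and PCPs from Kaufman--Oppenheim complexes. Preprint, 2025.

\bibitem[OV25]{OV25} I.~Oppenheim and I.~Valentiner-Branth. Non-abelian expansion of congruence KMS complexes. Preprint, 2025. The statements used here are quoted from \cite{DOV26}.

\end{thebibliography}

\end{document}
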